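\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\F{\mathbb F}\def\K{\mathbb K}\def\N{\mathbb N}
\def\OO{\mathcal O}\def\Dio{\mathcal D}\def\LL{\mathcal L}
\def\oc{\hat{\C}}
\def\Leb{\mathrm{Leb}}\def\SL{\mathrm{SL}}\def\SO{\mathrm{SO}}

\begin{document}

\title[Nowhere dense Julia sets of positive measure]
{Non-elementary expanding rational semigroups with nowhere dense
Julia sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interior of Julia sets of finitely generated expanding rational
semigroups with overlaps. We construct free, non-elementary, exponentially
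separated semigroups of M\"obius maps whose Julia sets have positive area and
empty interior. The Bowen parameter can be placed arbitrarily close to any
number in $(2,4)$, and the conformal measure projects to a measure with $L^2$
density. The obstruction is arithmetic: the Julia set lies between two sets of
Diophantine numbers. On the real line the construction gives a self-conformal
Cantor set of positive length without exact overlaps, and an absolutely
continuous Furstenberg measure whose support is a Cantor set. We also obtain
absolutely continuous measures with nowhere dense support for self-similar
systems in $\R^3$ with dense rotations and for strongly irreducible
self-affine systems in $\R^2$, again without exact overlaps.
\end{abstract}
\maketitle
\noindent Mathematics Subject Classification. Primary 37F35; Secondary 28A80,
11J83.

\section{Introduction}

A {\bf rational semigroup} is a set $G$ of non-constant rational self-maps of
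the Riemann sphere $\oc$ that is closed under composition. Its {\bf Julia set}
$J(G)$ consists of the points near which $G$ is not a normal family. The
subject goes back to Hinkkanen and Martin \cite{HM}. If
$G=\langle f_1,\dots,f_m\rangle$, then $J(G)=\bigcup_jf_j^{-1}(J(G))$. The
pieces may overlap, so $J(G)$ is a counterpart of the attractor of a conformal
iterated function system (IFS) with overlaps.

When $G$ is expanding, the Hausdorff dimension of $J(G)$ is at most the Bowen
parameter $\delta$ \cite{Su}. Sumi and Urba\'nski \cite{SU} proved that in a
family with the transversality condition, almost every member with $\delta>2$
has a Julia set of positive area, which carries a natural measure with $L^2$
density. They applied this to perturbations of $\langle az^2,z^2\rangle$ and
asked whether the resulting Julia sets have interior points
\cite[Remark 4.6]{SU}. This is an instance of a general question, raised for
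self-similar sets by Peres and Solomyak \cite{PSo}: \emph{when does an
attractor of positive Lebesgue measure in $\R^d$ have non-empty interior?}

If $\delta=d$, positive measure does imply non-empty interior
\cite{Sc,PRSS}. If $\delta>2d$, transversality yields interior points for
almost every parameter in suitable families \cite{PSc,FF}, and Feng and Feng
\cite{FF} conjecture that $\delta>d$ suffices for almost every choice of
translations. In the other direction, Cs\"ornyei, Jordan, Pollicott, Preiss
and Solomyak \cite{CJPPS} found planar self-similar sets of positive area and
empty interior. An explicit infinitely generated example is given in
\cite{BS}, and random examples on the line are studied in \cite{OS}.

The systems of \cite{CJPPS} are reducible. They fix $\infty$ and preserve a
family of parallel lines, and the holes come from a dense set of exceptional
lines. In dimension theory such degeneracies are removed by two hypotheses,
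irreducibility and exponential separation, under which the attractor has the
expected dimension; see \cite{HS,Ra,FR}. One may therefore hope that the same
hypotheses, together with $\delta>d$, produce interior points.

In this paper we show that they do not, even when the natural measures are
known to have $L^2$ densities. Let $B_r$ denote the closed ball of radius $r$
about $0$. The remaining terms are defined in Section~\ref{s:prel}.

\begin{thm}\label{t:sphere}
Let $2<s<4$ and $\epsilon>0$. There is an expanding rational semigroup
$G=\langle f_1,\dots,f_m\rangle$, generated by M\"obius maps with coefficients
in $\Z[i]$, for which all of the following hold.
\begin{itemize}
\item[(1)] The system $\{f_j^{-1}\}$ is free and exponentially separated.
No non-empty finite set and no circle is invariant under $G$.
\item[(2)] The Bowen parameter satisfies $|\delta-s|<\epsilon$.
\item[(3)] $\Leb_2(B_1\setminus J(G))<\epsilon$, and the projection to $J(G)$
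of the $\delta$-conformal measure has a density in $L^2$.
\item[(4)] $J(G)\cap\Q(i)=\emptyset$. In particular, $J(G)$ has empty
interior.
\end{itemize}
\end{thm}

These semigroups belong to families with the transversality condition of
\cite{SU} (Example~\ref{e:trans}). The construction uses no invariant
foliation, and so it works on the line as well.

\begin{thm}\label{t:line}
Let $1<s<2$ and $\epsilon>0$. There is a free, exponentially separated IFS
$\Phi$ on $[-2,2]$, consisting of M\"obius maps with integer coefficients and
having no finite invariant set, for which all of the following hold.
\begin{itemize}
\item[(1)] The Bowen parameter satisfies $|\delta-s|<\epsilon$.
\item[(2)] The attractor $J$ is a Cantor set of irrational numbers, and
$\Leb_1([-1,1]\setminus J)<\epsilon$.
\item[(3)] The stationary (Furstenberg) measure of the uniform distribution
on $\Phi$ has support $J$ and has a density in $L^2$.
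\end{itemize}
\end{thm}

Absolutely continuous Furstenberg measures of finitely supported random walks
were constructed in \cite{BPS,Bo}. We know of no earlier one with nowhere
dense support.

Both theorems come from a rather precise description of the Julia set. Let
$(\F,\OO,d)$ be $(\R,\Z,1)$ or $(\C,\Z[i],2)$. For $\tau>2$ and $c>0$ put
\[
\Dio(\tau,c)=\bigl\{x\in\F:\ |x-u/v|\ge c|v|^{-\tau}
\text{ for all }u,v\in\OO,\ v\ne0\bigr\}.
\]

\begin{thm}[see Theorem~\ref{t:main}]\label{t:dio}
Let $2<\tau_1<\tau_2$ and $c_1>0$. There are $c_2>0$ and a free expanding
semigroup $G$, generated by finitely many M\"obius maps with coefficients in
$\OO$, such that
\[
\Dio(\tau_1,c_1)\cap B_1\subset J(G)\subset\Dio(\tau_2,c_2).
\]
\end{thm}

The Diophantine exponent $\tau$ and the Bowen parameter are linked by
$\delta\approx2d(1-1/\tau)$. Our family continues past $\delta=2d$, and there
the Julia set contains a ball. Thus in this family positive measure holds
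throughout the range $\delta>d$, while interior points appear only at the
threshold $2d$ known from the transversality method.

A similar mechanism operates for affine maps whose linear parts do not
commute.

\begin{thm}\label{t:affine}
In each of the following classes there is a free IFS with rational
coefficients whose attractor has empty interior and whose uniform stationary
measure has a density in $L^2$.
\begin{itemize}
\item[(1)] Similarities of $\R^3$ with a common ratio, whose rotation parts
generate a dense subgroup of $\SO(3)$.
\item[(2)] Affine maps of $\R^2$ whose linear parts, scaled to determinant
one, generate a Zariski dense subgroup of $\SL_2(\R)$.
\end{itemize}
\end{thm}

All our rational semigroups have generators of degree one. The question of
\cite{SU} for the particular quadratic family is not settled here; see
Remark~\ref{r:degree}.

The idea of the proof is as follows. We use about $(N/\rho)^d$ integer
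matrices, of determinant about $N$, that contract by a factor about $\rho$.
The inverse of each multiplies the denominator of a rational point by at most
a constant times $(N\rho)^{1/2}$. If $N\rho$ is small, infinite descent shows
that the attractor has no rational point. This is the mechanism of the
Lambert--Legendre irrationality criterion for continued fractions. On the
other hand, a point has about $N^d$ possible images, and they correspond to
the Hecke neighbours of a lattice. We show that a Diophantine point always has
an image that is Diophantine in the same quantitative sense. For this we use
a height function of the kind introduced by Margulis (see \cite{EM}), summed
with weights over all future scales. Freeness comes from a $3$-adic ping-pong.
All of this is elementary. The $L^2$ densities need a spectral gap. Deriving
absolute continuity from a spectral gap follows Bourgain \cite{Bo} and
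Lindenstrauss and Varj\'u \cite{LV}; Hecke operators were applied to rational
fractals by Khalil and L\"uthi \cite{KL}.

Section~\ref{s:prel} contains the definitions and the facts about lattices.
In Section~\ref{s:res} we construct the semigroups and prove
Theorem~\ref{t:main}. In Section~\ref{s:app} we deduce
Theorems~\ref{t:sphere}--\ref{t:dio} and prove Theorem~\ref{t:affine}.
Section~\ref{s:rem} discusses what remains open.

\section{Preliminaries}\label{s:prel}

We write $\|f'\|$ for the spherical and $|f'|$ for the Euclidean norm of a
derivative.

\begin{dfn}[\cite{Su,SU}]
Let $G=\langle f_1,\dots,f_m\rangle$. The associated {\bf skew product} on
$\{1,\dots,m\}^{\N}\times\oc$ is
$\tilde f(\omega,z)=((\omega_{i+1})_i,f_{\omega_1}(z))$. Its Julia set
$J(\tilde f)$ is the closure of the set of $(\omega,z)$ such that
$\{f_{\omega_k}\circ\dots\circ f_{\omega_1}\}_k$ is not normal near $z$. It is
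invariant and projects onto $J(G)$. We call $G$ {\bf expanding} if
$J(G)\neq\emptyset$ and the fibre derivatives $\|(\tilde f^k)'\|$ grow
exponentially, uniformly on $J(\tilde f)$. In that case the {\bf Bowen
parameter} $\delta$ is the zero of the pressure of $-t\log\|\tilde f'\|$. The
{\bf $\delta$-conformal measure} is the unique probability measure $\mu$ on
$J(\tilde f)$ with $\mu(\tilde fA)=\int_A\|\tilde f'\|^\delta d\mu$ whenever
$\tilde f$ is injective on $A$.
\end{dfn}

\begin{dfn}
A {\bf contracting M\"obius system} is a finite set $\Phi$ of M\"obius maps,
each of which sends $\{z\in\C:|z|\le2\}$ into itself with $|\varphi'|\le1/2$
there. For a word $w=(\varphi_1,\dots,\varphi_k)$ put
$\varphi_w=\varphi_1\circ\dots\circ\varphi_k$. The {\bf attractor} $J(\Phi)$
is the image of the coding map $\pi(\omega)=\lim_k\varphi_{\omega|_k}(0)$,
$\omega\in\Phi^{\N}$. An IFS is {\bf free}, or has no exact overlaps, if
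distinct words give distinct maps. It is {\bf exponentially separated} if
there is $c>0$ such that $\sup|\varphi_w-\varphi_{w'}|\ge c^k$ for all $k$ and
all distinct words $w,w'$ of length $k$.
\end{dfn}

\begin{lem}\label{l:dict}
Let $\Phi$ be a contracting M\"obius system whose attractor has at least three
points. Then $G=\langle\varphi^{-1}:\varphi\in\Phi\rangle$ is expanding and
$J(G)=J(\Phi)$. With the infimum and supremum taken over $\varphi\in\Phi$ and
$|z|\le2$,
\begin{equation}\label{e:bowen}
\#\Phi\cdot(\inf|\varphi'(z)|)^\delta\le1\le
\#\Phi\cdot(\sup|\varphi'(z)|)^\delta .
\end{equation}
The projection $\nu$ of the $\delta$-conformal measure satisfies
$\nu=\sum_\varphi\varphi_*(\|\varphi'\|^\delta\nu)$.
\end{lem}

\begin{proof}
The complement of $J(\Phi)$ is open and forward invariant under $G$, so
$J(G)\subset J(\Phi)$ by Montel's theorem. If $(\omega,z)\in J(\tilde f)$, the
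whole orbit of $z$ along $\omega$ therefore stays in $J(\Phi)$, and
$z=\pi(\omega)$. Conversely, along the orbit of $(\omega,\pi(\omega))$ the
Euclidean derivative is at least $2$ at each step. The two metrics are
comparable on $J(\Phi)$. Hence $J(\tilde f)$ is the graph of $\pi$, and $G$ is
expanding. The Euclidean and spherical potentials are cohomologous, which
gives \eqref{e:bowen}. The last assertion is the conformality relation applied
to the inverse branches of $\tilde f$.
\end{proof}

From now on $(\F,\OO,d)$ is $(\R,\Z,1)$ or $(\C,\Z[i],2)$, and $\K$ is the
field of fractions of $\OO$. The balls $B_r$ and Lebesgue measure are taken in
$\F$. The ring $\OO$ is a principal ideal domain with at most four units, $3$
is a prime of $\OO$, and each point of $\F$ is within $1/\sqrt2$ of $\OO$.
For $0<c\le1$ and $\tau>2$ we have
\begin{equation}\label{e:diomeas}
\Leb\bigl(B_1\setminus\Dio(\tau,c)\bigr)\le
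C\sum_{v\in\OO\setminus\{0\}}|v|^d\,(c|v|^{-\tau})^d\le C_\tau c^d .
\end{equation}

\begin{dfn}
Give $\F^2$ the Euclidean norm. For $g\in\mathrm{GL}_2(\F)$ put
\[
\alpha(g)=\frac{|\det g|^{1/2}}{\min\{\|gw\|:w\in\OO^2\setminus\{0\}\}} .
\]
For $x\in\F$ and $r>0$ put
\[
g_{x,r}=\begin{pmatrix}r^{-1/2}&-r^{-1/2}x\\0&r^{1/2}\end{pmatrix},
\qquad \alpha(x,r)=\alpha(g_{x,r}).
\]
\end{dfn}

As a M\"obius map, $g_{x,r}$ is $z\mapsto(z-x)/r$. Matrix multiplication gives
\begin{equation}\label{e:cocycle}
g_{y+\rho\xi,\,\rho r}=g_{\xi,r}\,g_{y,\rho}.
\end{equation}

\begin{lem}\label{l:geom}
Let $|\det g|=1$.
\begin{itemize}
\item[(1)] Every point of $\F^2$ is within $3\alpha(g)$ of $g\OO^2$.
\item[(2)] For $t>0$, the sum of $1/\|gw\|$ over the primitive $w\in\OO^2$
with $\|gw\|<t$ is at most $C(\alpha(g)+t^{2d-1})$, with $C$ absolute.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $\alpha=\alpha(g)$. A shortest vector $w_1$ of $g\OO^2$ has length
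$1/\alpha$ and extends to a basis $w_1,w_2$. The component of $w_2$ orthogonal
to $w_1$ has length $\alpha$, and we may assume that the parallel component
has length at most $\|w_1\|/\sqrt2$. Then $\|w_1\|\le\|w_2\|$ gives
$1/\alpha\le\sqrt2\alpha$. Rounding first the coefficient of $w_2$ and then
that of $w_1$ approximates any point to within $\alpha+1/\alpha\le3\alpha$.

(2) Two non-proportional vectors of $g\OO^2$ have determinant of modulus at
least $1$. So the primitive vectors of length less than $1$ lie on one line,
and they contribute at most $4\alpha$. For $T\ge1$, the lines spanned by
lattice vectors of length at most $T$ are $T^{-2}$-separated in the
$d$-dimensional space $\mathbb P^1(\F)$. There are thus $O(T^{2d})$ primitive
vectors of length at most $T$. Now sum over dyadic $T$.
\end{proof}

Let $S=\SL_2(\F)$ and $\Gamma=\SL_2(\OO)$. For $N$ a power of $9$, put
\[
\mathcal H_N=\Gamma\,\mathrm{diag}(N^{1/2},N^{-1/2})\,\Gamma .
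\]
This set is closed under inversion and is a union of $(1+3^{-d})N^d$ cosets
$\Gamma h$. The {\bf Hecke operator} $T_N$ on $L^2(\Gamma\backslash S)$ sends
$U$ to the average of $U(\Gamma hg)$ over these cosets. The following is a
standard consequence of the Gelbart--Jacquet bound \cite{GJ} for
$\mathrm{GL}_2$ over a number field. See \cite[Theorem 1.1]{COU}, and
\cite[Section 3]{GMO} for number fields.

\begin{thm}\label{t:hecke}
The norm $\eta_N$ of $T_N$ on the functions of mean zero in
$L^2(\Gamma\backslash S)$ tends to $0$ as $N\to\infty$.
\end{thm}

\section{Proofs and Results}\label{s:res}

Let $N=3^n$ with $n\ge2$ even. Fix a complete set $\mathcal N\subset\OO$ of
residues modulo $N$, so that $\#\mathcal N=N^d$. For $j\in\mathcal N$ put
\[
H_j=\begin{pmatrix}N&j\\0&1\end{pmatrix},\qquad
\alpha_j(x,r)=\alpha(g_{x,r}H_j).
\]
Note that $H_j\OO^2=\{(u,v):u\equiv jv\bmod N\}$. We begin by showing that
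passing to one of these sublattices lowers the height on average.

\begin{lem}\label{l:avg}
There is an absolute constant $C_0\ge1$ such that, whenever $|\det g|=1$,
\[
N^{-d}\sum_{j\in\mathcal N}\alpha(gH_j)\le
C_0\bigl((n+1)N^{-1/2}\alpha(g)+1\bigr).
\]
\end{lem}

\begin{proof}
Let $w=(u,v)\in\OO^2$ be primitive. The ideal
$\{b\in\OO:bw\in H_j\OO^2\}$ contains $N$, so it is generated by $3^k$ for
some $0\le k\le n$. Hence a shortest vector of $gH_j\OO^2$ has the form
$3^kgw$ with $w$ primitive and $0\le k\le n$. Put $t_k=N^{1/2}3^{-k}$. Then
\[
\alpha(gH_j)\le1+\sum_{k=0}^n\ \sum_{w\text{ primitive},\ \|gw\|<t_k}
\frac{t_k}{\|gw\|}\,\mathbf 1\bigl[3^kw\in H_j\OO^2\bigr].
\]
The condition in brackets says that $u\equiv jv\bmod3^{n-k}$. If $k<n$, it
forces $3\nmid v$ and determines $j$ modulo $3^{n-k}$. In all cases it holds
for a proportion at most $(3^k/N)^d$ of the $j$. By Lemma~\ref{l:geom}(2), the
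average over $j$ is at most
\[
1+C\sum_{k=0}^n(3^k/N)^d\bigl(t_k\alpha(g)+t_k^{2d}\bigr).
\]
Finally, $(3^k/N)^dt_k\le N^{-1/2}$ and $(3^k/N)^dt_k^{2d}=3^{-kd}$.
\end{proof}

\medskip\noindent{\bf Setting $(\ast)$:}
Fix $\theta>0$ with $\theta\ne1$. Put
\[
\rho=N^{-1/\theta},\qquad M=1000C_0,\qquad Q=900M .
\]
The constants $M$ and $Q$ do not depend on $N$. We always take $N$ large, and
in particular $\rho\le1/30$. Constants written $C$ may depend on the fixed
data but not on $N$. A pair $(a,j)\in\OO\times\mathcal N$ is {\bf admissible}
if
\[
|\rho a|\le3/2,\qquad j\equiv a\bmod9,\qquad \alpha_j(\rho a,\rho)\le M .
\]

\begin{lem}\label{l:maps}
Let $(a,j)$ be admissible and $y=\rho a$. There is a matrix $R$ with entries
in $\OO$ and $R\equiv I\bmod3$ such that $A=H_jR$ satisfies
\begin{equation}\label{e:A}
g_{y,\rho}A=N^{1/2}Q\,E,\qquad
E=\begin{pmatrix}e_1&e_2\\e_3&e_4\end{pmatrix},
\end{equation}
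where every entry of $E-I$ has modulus at most $1/100$.
\end{lem}

\begin{proof}
The matrix $g=N^{-1/2}g_{y,\rho}H_j$ has determinant $1$, and
$\alpha(g)\le M$. By Lemma~\ref{l:geom}(1), every coset of $3g\OO^2$ comes
within $9M=Q/100$ of every point. For each standard basis vector $\mathbf e$,
choose the column $R\mathbf e\in\mathbf e+3\OO^2$ so that
$\|gR\mathbf e-Q\mathbf e\|\le Q/100$.
\end{proof}

Fix one such $R$ for each admissible pair. Let $\varphi=\varphi_{a,j}$ and
$\psi$ be the M\"obius maps of $A$ and $E$. Then
\begin{equation}\label{e:phi}
\varphi(z)=N\,R(z)+j=y+\rho\,\psi(z).
\end{equation}
Let $\Phi=\Phi_N$ be the set of all the maps $\varphi_{a,j}$.

For complex $z\ne z'$ of modulus at most $2$ we have
$|e_3z+e_4-1|\le3/100$, and a direct estimate gives
\begin{equation}\label{e:psi}
|\psi(z)-z|\le\frac1{10},\qquad
\frac12\le\frac{|\psi(z)-\psi(z')|}{|z-z'|}\le2 .
\end{equation}
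By Rouch\'e's theorem,
\begin{equation}\label{e:onto}
\psi(B_1)\supset B_{4/5},\qquad \psi(B_2)\supset B_{9/5}.
\end{equation}
Moreover $\varphi(B_2)\subset y+B_{3\rho}\subset B_{8/5}$. The same bound
holds on the complex disc when $\F=\R$. So $\Phi$ is a contracting M\"obius
system, with $\rho/2\le|\varphi'|\le2\rho$. It is non-empty by
Proposition~\ref{p:cover} below, and its attractor $J$ lies in $B_{8/5}$.
Also $0<|\det R|=Q^2|\det E|\le2Q^2$, and $\det R>0$ when $\F=\R$.

\begin{lem}\label{l:free}
The system $\Phi$ is free and exponentially separated, and distinct admissible
pairs give distinct maps.
\end{lem}

\begin{proof}
Let $\OO_{(3)}=\{u/v:u,v\in\OO,\ 3\nmid v\}$. Since $R\equiv I\bmod3$, the
M\"obius map $R$ sends $\OO_{(3)}$ into itself. By \eqref{e:phi},
\[
\varphi_{a,j}(\OO_{(3)}\cap B_2)\subset
(j+N\OO_{(3)})\cap(\rho a+B_{3\rho})\subset\OO_{(3)}\cap B_2 .
\]
The middle sets are disjoint for distinct admissible pairs. Indeed, if two of
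them meet, then $j=j'$, hence $a\equiv a'\bmod9$. Also $|a-a'|\le6$, so
$a=a'$.

It follows that $\varphi_w(0)$ determines the first letter of a non-empty word
$w$. Cancelling letters one at a time, we find that
$\varphi_w(0)\ne\varphi_{w'}(0)$ for distinct words of the same length $k$.
These two numbers lie in $\K$ and their denominators are at most exponential
in $k$, which gives exponential separation. A relation between words of
different lengths would, after cancellation, make a strict contraction equal
to the identity.
\end{proof}

We now show that when $\theta<1$ the attractor stays away from the rational
points.

\begin{prop}\label{p:descent}
Let $\theta<1$, $\tau=2/(1-\theta)$ and $\tau_2>\tau$. For all large $N$ we
have $J\subset\Dio(\tau_2,\rho/10)$.
\end{prop}

\begin{proof}
Put $\beta=2Q(N\rho)^{1/2}=2Q\rho^{1/\tau}$. For large $N$ we have
$\beta^{\tau_2}\le\rho/2$, and in particular $\beta<1$.

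\smallskip\noindent Claim: Let $x=\varphi(x')$ with $\varphi\in\Phi$ and
$x'\in J$. Let $u,v\in\OO$ with $v\ne0$ and $|x-u/v|\le\rho/10$. Then there
are $u',v'\in\OO$ with
\[
0<|v'|\le\beta|v|,\qquad |x'-u'/v'|\le(2/\rho)\,|x-u/v| .
\]

To prove the claim, note that $|\psi(x')|\le17/10$. Hence
$(u/v-y)/\rho\in B_{9/5}$, and $\xi=\varphi^{-1}(u/v)$ lies in $B_2$ by
\eqref{e:onto}. Define $(u',v')\in\OO^2$ by
\[
A\binom{u'}{v'}=(\det A)\binom uv .
\]
Then $v'\ne0$ and $\xi=u'/v'$. By \eqref{e:A}, the second row of this equation
reads
\[
(N/\rho)^{1/2}Q\,(e_3\xi+e_4)\,v'=NQ^2(\det E)\,v .
\]
So $|v'|\le\beta|v|$. The second inequality of the claim follows from
\eqref{e:psi}.

\smallskip
Suppose now that $x\in J$ and $|x-u/v|<(\rho/10)|v|^{-\tau_2}$. Let $k\ge1$ be
the least integer with $\beta^k|v|<1$. Then $|v|^{-1}\le\beta^{k-1}$, so
$|x-u/v|\le(\rho/10)(\rho/2)^{k-1}$. We can therefore apply the claim $k$
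times along a coding of $x$. This produces a non-zero element of $\OO$ of
modulus at most $\beta^k|v|<1$, which is impossible.
\end{proof}

For the opposite inclusion we need to know how heights transform.

\begin{lem}\label{l:transf}
Let $\varphi=\varphi_{a,j}$, $x'\in B_2$, $x=\varphi(x')$ and $0<r\le1$. Then
\begin{equation}\label{e:P}
g_{x,\rho r}A=N^{1/2}Q\,P\,g_{x',r},
\end{equation}
where $P$ is lower triangular and $\|P\|,\|P^{-1}\|\le2$. Consequently
\[
\alpha(x',r)\le2Q\,\alpha_j(x,\rho r).
\]
\end{lem}

\begin{proof}
Put $\xi=\psi(x')$, so that $x=y+\rho\xi$. By \eqref{e:cocycle} and
\eqref{e:A}, equation \eqref{e:P} holds with
\[
P=g_{\xi,r}\,E\,g_{x',r}^{-1}=
\begin{pmatrix}e_1-\xi e_3&0\\re_3&e_3x'+e_4\end{pmatrix}.
\]
The entries of $P-I$ have modulus at most $1/25$, which gives the norm bounds.
If $w\in\OO^2\setminus\{0\}$, then $Aw$ is a non-zero vector of $H_j\OO^2$.
Hence
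\[
\frac{N^{1/2}}{\alpha_j(x,\rho r)}\le\|g_{x,\rho r}Aw\|
\le2N^{1/2}Q\,\|g_{x',r}w\| .\qedhere
\]
\end{proof}

\begin{prop}\label{p:cover}
If $\theta<1$, fix $2<\tau_1<2/(1-\theta)$ and $0<c\le1$, and put
$X=\Dio(\tau_1,c)\cap B_1$. If $\theta>1$, put $X=B_1$. Then $X\subset J$ for
all large $N$. Moreover,
\begin{equation}\label{e:count}
C^{-1}(N/\rho)^d\le\#\Phi\le C(N/\rho)^d .
\end{equation}
\end{prop}

\begin{proof}
If $\theta<1$, put $\theta_1=1-2/\tau_1$. By \eqref{e:diomeas} we may decrease
$c$ so that $X$ has positive measure. If $\theta>1$, put $\theta_1=c=1$. In
both cases $\theta_1<\theta$. Fix $\sigma$ with
$\theta_1/(2\theta)<\sigma<1/2$, and put
\[
\lambda=N^{-\sigma},\qquad \varepsilon=(n+1)N^{\sigma-1/2}.
\]
Both numbers tend to $0$ as $N\to\infty$. Define
\[
V(x)=\sum_{i\ge0}\lambda^i\alpha(x,\rho^i),\qquad
V_j(x)=\sum_{i\ge0}\lambda^i\alpha_j(x,\rho^{i+1}),
\]
and let $\Omega=\{x\in B_1:V(x)\le1/\varepsilon\}$.

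\smallskip\noindent Claim 1: $X\subset\Omega$ for large $N$.

Let $x\in X$, $0<r\le1$ and $w=(u,v)\in\OO^2\setminus\{0\}$. We have
\[
\|g_{x,r}w\|\ge\max\{r^{-1/2}|u-xv|,\ r^{1/2}|v|\}\ge c\,r^{\theta_1/2}.
\]
The last inequality is clear if $v=0$ or $\theta>1$. Otherwise, use the second
term when $|v|\ge r^{-1/\tau_1}$, and use $|u-xv|\ge c|v|^{1-\tau_1}$ when
$|v|<r^{-1/\tau_1}$. Thus $\alpha(x,r)\le c^{-1}r^{-\theta_1/2}$, and for
large $N$
\[
V(x)\le c^{-1}\sum_{i\ge0}N^{(\theta_1/(2\theta)-\sigma)i}\le2/c
\le1/\varepsilon .
\]

\smallskip\noindent Claim 2: For large $N$, every $x\in\Omega$ lies in
$\varphi(\Omega)$ for at least $N^d/200$ maps $\varphi\in\Phi$.

Apply Lemma~\ref{l:avg} to each $g_{x,\rho^{i+1}}$ and sum with the weights
$\lambda^i$. This gives
\[
N^{-d}\sum_{j\in\mathcal N}V_j(x)\le
C_0\Bigl(\varepsilon V(x)+\frac1{1-\lambda}\Bigr)\le3C_0 .
\]
So $V_j(x)>M/2$ for a proportion at most $3/500$ of the $j$. Choose $a\in\OO$
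with $|x/\rho-a|\le1/\sqrt2$, and put $y=\rho a$. Then $|y|\le3/2$. The
congruence $j\equiv a\bmod9$ holds for a proportion $9^{-d}\ge1/81$ of the
$j$. Hence at least $N^d/200$ indices satisfy both $j\equiv a\bmod9$ and
$V_j(x)\le M/2$.

Fix such a $j$ and put $\xi=(x-y)/\rho\in B_{4/5}$. We have
$g_{x,\rho}=g_{\xi,1}g_{y,\rho}$ and $\|g_{\xi,1}\|\le2$. Therefore
\[
\alpha_j(y,\rho)\le2\alpha_j(x,\rho)\le2V_j(x)\le M,
\]
and $(a,j)$ is admissible. By \eqref{e:onto}, the point
$x'=\varphi_{a,j}^{-1}(x)$ lies in $B_1$. By Lemma~\ref{l:transf},
\[
V(x')\le2Q\,V_j(x)\le QM .
\]
Since $QM$ does not depend on $N$, this is at most $1/\varepsilon$ for large
$N$. So $x'\in\Omega$, and Claim 2 is proved.

\smallskip
By Claim 2, the bounded set $\Omega$ is contained in
$\bigcup_\varphi\varphi(\Omega)$. Iterating gives $\Omega\subset J$, and so
$X\subset J$. Each $\varphi(B_1)$ has measure at most $C\rho^d$. Integrating
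Claim 2 over $X$ therefore gives the lower bound in \eqref{e:count}. The upper
bound is the number of possible pairs $(a,j)$.
\end{proof}

From \eqref{e:bowen} and \eqref{e:count} we obtain
\begin{equation}\label{e:delta}
\delta\longrightarrow d(1+\theta)\qquad(N\to\infty).
\end{equation}

We turn to densities. In the next lemma the sum over $\Phi$ is dominated by
finitely many Hecke operators. Functions on $B_2$ are extended by zero.

\begin{lem}\label{l:mix}
For all non-negative $F,F'\in L^2(B_2)$,
\[
N^{-d}\sum_{\varphi\in\Phi}\int F(\varphi^{-1}x)F'(x)\,dx\le
C\|F\|_1\|F'\|_1+C\eta_N\|F\|_2\|F'\|_2 .
\]
\end{lem}

\begin{proof}
Put $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$
and $D=\mathrm{diag}(\rho^{1/2},\rho^{-1/2})$. Let $\mathcal P\subset S$ be
the lower triangular subgroup. In the coordinates $g=\mathbf n(x)b$, with
$b\in\mathcal P$, Haar measure on $S$ is the product of $dx$ and a right Haar
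measure on $\mathcal P$. Fix a compact set $\mathcal P_0\subset\mathcal P$ of
positive measure.

For $\varphi\in\Phi$ let $\hat A\in S$ be a scalar multiple of its matrix $A$.
Since $g_{x,\rho}=(\mathbf n(x)D)^{-1}$, equation \eqref{e:P} with $r=1$ shows
that for $x\in\varphi(B_2)$ and $b\in\mathcal P_0$,
\[
\hat A^{-1}\mathbf n(x)\,b\,D=
\mathbf n(\varphi^{-1}x)\,\hat P^{-1}(D^{-1}bD),
\]
where $\hat P\in\mathcal P$ is a scalar multiple of $P$. Conjugation by $D$
here multiplies the lower left entry of $b$ by $\rho$. So
$\hat P^{-1}(D^{-1}bD)$ lies in a compact set $\mathcal P_1\subset\mathcal P$
that does not depend on $N$. Define functions on $S$ by
\[
W(\mathbf n(x)b)=F(x)\mathbf 1_{\mathcal P_1}(b),\qquad
W'(\mathbf n(x)b)=F'(x)\mathbf 1_{\mathcal P_0}(b),
\]
and by zero elsewhere. Then
\begin{equation}\label{e:lift}
\int F(\varphi^{-1}x)F'(x)\,dx\le C\int_SW(\hat A^{-1}gD)\,W'(g)\,dg .
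\end{equation}

By Hermite normal form, the matrices over $\OO$ with determinant of modulus in
$(0,2Q^2]$ fall into finitely many left $\Gamma$-orbits. Also
$N^{-1/2}H_j\in\mathcal H_N$. So we may choose $\hat A=hT$, with
$h\in\mathcal H_N$ and with $T$ in a finite subset of $S$ that does not depend
on $N$. For fixed $T$, distinct maps $\varphi$ give distinct $h$. Put
\[
U(\Gamma g)=\sum_{\gamma\in\Gamma}W(T^{-1}\gamma g),\qquad
U'(\Gamma g)=\sum_{\gamma\in\Gamma}W'(\gamma g).
\]
The supports of $W$ and $W'$ lie in fixed compact sets. Hence
$\|U\|_p\le C\|F\|_p$ and $\|U'\|_p\le C\|F'\|_p$ for $p=1,2$. All terms are
non-negative, so the sum of the integrals on the right of \eqref{e:lift} over
the maps with this $T$ is at most
\[
\int_S\sum_{h\in\mathcal H_N}W(T^{-1}hgD)\,W'(g)\,dg
\le CN^d\int_{\Gamma\backslash S}(T_NU)(\Gamma gD)\,U'(\Gamma g)\,dg .
\]
Right translation by $D$ is unitary and fixes the constants. By the definition
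of $\eta_N$, the last integral is at most
$C\|U\|_1\|U'\|_1+\eta_N\|U\|_2\|U'\|_2$. It remains to sum over $T$.
\end{proof}

\begin{prop}\label{p:L2}
Let $p_\varphi=1/\#\Phi$ for all $\varphi$, or let
$p_\varphi=\|\varphi'\|^\delta$ for all $\varphi$. If $N$ is large, then every
probability measure $\nu$ on $J$ with
$\nu=\sum_\varphi\varphi_*(p_\varphi\nu)$ has a density in $L^2(\F)$.
\end{prop}

\begin{proof}
In both cases $p_\varphi\le C/\#\Phi$ on $B_2$, by \eqref{e:bowen} and
\eqref{e:delta}. Put $\LL\mu=\sum_\varphi\varphi_*(p_\varphi\mu)$. By
\eqref{e:count}, the action of $\LL$ on non-negative densities on $B_2$
satisfies
\[
\LL F\le CN^{-d}\sum_\varphi F\circ\varphi^{-1}.
\]
Lemma~\ref{l:mix}, Theorem~\ref{t:hecke} and duality give, for large $N$,
\begin{equation}\label{e:DF}
\|\LL F\|_2\le\tfrac12\|F\|_2+C\|F\|_1 .
\end{equation}

Fix such an $N$, and write $\LL^k\mu=\sum_{|w|=k}(\varphi_w)_*(p_w\mu)$. The
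functions $\log p_\varphi$ are Lipschitz and the maps are contractions. So
there is $C_1$ with $p_w(z)\le C_1p_w(z')$ for all words $w$ and all
$z,z'\in B_2$. Since $\LL^k\nu=\nu$ has mass one, we get
$\sum_{|w|=k}p_w\le C_1$ on $B_2$.

Let $F_0$ be the constant probability density on $B_2$, and put
$F_k=\LL^kF_0$. Then $\|F_k\|_1\le C_1$, and \eqref{e:DF} shows that
$C_2=\sup_k\|F_k\|_2$ is finite. Let $\chi\ge0$ be continuous on $B_2$. The
diameters of the sets $\varphi_w(B_2)$ tend to zero as $k\to\infty$, so
\[
\int\chi\,d\nu=\sum_{|w|=k}\int(\chi\circ\varphi_w)\,p_w\,d\nu
\le C_1\int\chi F_k\,dx+o(1)\le C_1C_2\|\chi\|_2+o(1).
\]
Hence $\nu$ has a density in $L^2$.
\end{proof}

Lemmas~\ref{l:dict} and \ref{l:free}, Propositions~\ref{p:descent},
\ref{p:cover} and \ref{p:L2}, and \eqref{e:delta} together prove our main
result.

\begin{thm}\label{t:main}
Assume Setting $(\ast)$ and let
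$G_N=\langle\varphi^{-1}:\varphi\in\Phi_N\rangle$. For all large $N$ the
semigroup $G_N$ is expanding, and we have the following.
\begin{itemize}
\item[(1)] $\Phi_N$ is free and exponentially separated.
\item[(2)] The Bowen parameter of $G_N$ tends to $d(1+\theta)$ as
$N\to\infty$.
\item[(3)] The projection of the conformal measure and the uniform stationary
measure of $\Phi_N$ have densities in $L^2(\F)$.
\item[(4)] If $\theta<1$, $2<\tau_1<2/(1-\theta)<\tau_2$ and $c>0$, then for
all $N$ large in terms of these numbers,
\[
\Dio(\tau_1,c)\cap B_1\subset J(G_N)\subset\Dio(\tau_2,\rho/10).
\]
\item[(5)] If $\theta>1$, then $B_1\subset J(G_N)$.
\end{itemize}
\end{thm}

\section{Applications and Examples}\label{s:app}

\begin{proof}[Proof of Theorems~\ref{t:sphere}, \ref{t:line} and \ref{t:dio}]
For Theorem~\ref{t:dio}, apply Theorem~\ref{t:main} with
$\tau_1<2/(1-\theta)<\tau_2$.

For the other two theorems take $\theta=s/d-1\in(0,1)$. Fix $\tau_1,\tau_2$ as
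in Theorem~\ref{t:main}(4), and use \eqref{e:diomeas} to choose $c$ with
$\Leb(B_1\setminus\Dio(\tau_1,c))<\epsilon$. Take $N$ large. The statements
about $\delta$, the measure of $J$ and the densities are then in
Theorem~\ref{t:main}. Also $J\cap\K=\emptyset$, because $\Dio(\tau_2,\rho/10)$
misses $\K$. An attractor with more than one point has no isolated points, so
$J$ is a Cantor set when $\F=\R$. A stationary measure with positive weights
has the whole attractor as its support.

It remains to exclude invariant sets. An invariant circle would contain $J$,
which is impossible when $J$ has positive area. Suppose that a non-empty
finite set is invariant, and take distinct $\varphi,\tilde\varphi\in\Phi$.
Then $\varphi^k$ and $\tilde\varphi^k$ have a common fixed point for some
$k\ge1$. The attracting fixed point of $\varphi$ lies in $J$, and so not in
$\K$. Hence the two fixed points of $\varphi$ are conjugate over $\K$. The map
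$\tilde\varphi^k$ is defined over $\K$ and fixes one of them, so it fixes
both. Thus $\varphi^k$ and $\tilde\varphi^k$ commute, contrary to freeness.
\end{proof}

\begin{ex}\label{e:trans}
Let $\Phi$ be a system from Theorem~\ref{t:sphere}. For small
$t=(t_\varphi)\in\C^{\Phi}$ consider the maps $\varphi+t_\varphi$, with coding
map $\pi_t$. Their inverses form a holomorphic family of expanding semigroups.
By the chain rule, $\partial\pi_t(\omega)/\partial t_\varphi$ is a sum over
the indices $i$ with $\omega_i=\varphi$, whose $i$th term is a derivative of
the composition of the first $i-1$ maps. If $\omega_1=\varphi\ne\omega'_1$, it
follows that
\[
\Bigl|\frac{\partial}{\partial t_\varphi}
\bigl(\pi_t(\omega)-\pi_t(\omega')\bigr)-1\Bigr|
\le2\sum_{i\ge1}(2\rho)^i<1 .
\]
So the family satisfies the analytic transversality condition of
\cite[Definition 3.21]{SU}. At $t=0$ we have $\delta>2$ once $\epsilon<s-2$.
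The Julia set there has positive area and carries an $L^2$ density, as
\cite[Theorem 3.12]{SU} asserts for almost every $t$, and yet it has no
interior point.
\end{ex}

For affine maps, dyadic points take the place of rational points, and a torus
takes the place of the space of lattices.

\begin{proof}[Proof of Theorem~\ref{t:affine}]
Let $\ell=3$ in case (1) and $\ell=2$ in case (2), and put $m=16^{\ell+1}$.
The groups $\SO(3,\Q)$ and $\SL_2(\Z)$ contain non-abelian free groups
\cite{Ti}, hence free groups of every finite rank. Let $A_1,\dots,A_m$ freely
generate such a subgroup of the first group in case (1), and of the second in
case (2). It is dense in $\SO(3)$, respectively Zariski dense in $\SL_2(\R)$,
because proper closed, respectively algebraic, subgroups are virtually
solvable.

Choose a positive integer $q$ such that every $M_i=qA_i$ has even integer
entries and $\sqrt\ell\,\|M_i^{-1}\|\le1/8$. Put $Y=[1/4,3/4]^\ell$. Let
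$\Phi$ consist of the maps
\[
\varphi_{i,b}(x)=M_i^{-1}(x+b),\qquad 1\le i\le m,\quad b\in\Z^\ell,
\]
that send $Y$ into $Y$. For fixed $i$, the cells $M_i^{-1}([0,1)^\ell+b)$ tile
$\R^\ell$, have volume $q^{-\ell}$, and have diameter at most $1/8$. Those
meeting $[3/8,5/8]^\ell$ lie in $Y$. Hence $\#\Phi\ge m\,4^{-\ell}q^\ell$.

\smallskip\noindent Claim 1: $\Phi$ is free.

If two words give the same map, then their determinants show that they have
the same length. Their linear parts then show that they have the same sequence
of indices $i$. For fixed $i$ the sets $\varphi_{i,b}(Y)$ are disjoint, so the
first letters agree. We conclude by induction.

\smallskip\noindent Claim 2: The attractor contains no dyadic rational point.

Suppose that a point $x\in2^{-k}\Z^\ell$ lies in the attractor. Then
$x=\varphi_w(x')$ with $|w|=k$ and $x'\in Y$. The inverse of each generator
sends $2^{-r}\Z^\ell$ into $2^{1-r}\Z^\ell$ for $r\ge1$. So $x'\in\Z^\ell$,
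but $Y$ contains no integer point.

\smallskip\noindent Claim 3: The uniform stationary measure has a density in
$L^2$.

On $L^2(\R^\ell/\Z^\ell)$ let $UF=m^{-1}\sum_iF\circ M_i$. Composition with
$M_i$ sends the character of frequency $k$ to the character of frequency
$qA_i^{\mathsf T}k$. So on functions of mean zero, $U$ is a restriction of the
operator $\kappa(q)\,m^{-1}\sum_i\kappa(A_i^{\mathsf T})$. Here $\kappa$ is the
permutation representation of $\mathrm{GL}_\ell(\Q)$ on square-summable
functions on $\Q^\ell\setminus\{0\}$.

The stabilizer of a non-zero vector in $\SO(3)$ or in $\SL_2(\R)$ is abelian.
Hence the restriction of $\kappa$ to the free group generated by the
$A_i^{\mathsf T}$ is weakly contained in the regular representation
\cite[Appendices F and G]{BHV}. In the regular representation, a sum of $m$
free generators has norm $2\sqrt{m-1}$ \cite{AO}. So $U$ has norm at most
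$2/\sqrt m$ on functions of mean zero.

Let $\LL\mu=(\#\Phi)^{-1}\sum_\varphi\varphi_*\mu$. If $F$ is a probability
density on $Y$, regarded also as a function on the torus, then
\[
\LL F=\frac{q^\ell}{\#\Phi}\sum_\varphi F\circ\varphi^{-1}\le4^\ell\,UF
\quad\text{on }Y.
\]
Therefore
\[
\|\LL F\|_2\le4^\ell\bigl(1+2m^{-1/2}\|F\|_2\bigr)=4^\ell+\tfrac12\|F\|_2 .
\]
The iterates of a bounded density thus stay bounded in $L^2$. They converge
weakly to the stationary measure, which proves Claim 3 and the theorem.
\end{proof}

\section{Remarks}\label{s:rem}

\begin{rem}
Theorem~\ref{t:hecke} enters only through Theorem~\ref{t:main}(3). Freeness,
positive measure, empty interior and the value of the Bowen parameter do not
depend on it.
\end{rem}

\begin{rem}
Parts (4) and (5) of Theorem~\ref{t:main} locate the transition at $\delta=2d$
for our family only. They show that no condition of the form
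$\delta>\delta_0$ with $\delta_0<2d$ can guarantee interior points for all
free non-elementary M\"obius systems. We do not know whether $\delta>2d$ is
sufficient for every free, Zariski dense M\"obius system with algebraic
coefficients.
\end{rem}

\begin{rem}\label{r:degree}
A rational map of degree $k\ge2$ multiplies the logarithmic height of a
rational point by about $k$. So the descent in Proposition~\ref{p:descent} has
no analogue for such maps, and it remains possible that every Julia set of
positive area near $\langle az^2,z^2\rangle$ has interior points.
Theorem~\ref{t:sphere} shows that this cannot be deduced from expansion,
transversality, exponential separation, irreducibility and the existence of an
$L^2$ density alone. A proof valid for every parameter has to use some further
property of the quadratic generators.
\end{rem}

\end{document}
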